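# Optimal control in FitzGerald's and Robertson's problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be the class of univalent functions $f(z)=z+a_2z^2+\dots$ in the unit disk, and write $\sqrt{f(z^2)}=z+b_3z^3+\dots$. The inequalities $|a_n|^2\le 1+|a_3|+\dots+|a_{2n-1}|$ and $|b_{2n-1}|+|b_{2n+1}|\le 2$ hold when the coefficients are real. Their extension to all of $S$ is the subject of problems raised by FitzGerald and by Robertson. We solve both problems in the negative by a second order variation of the control in Löwner's equation. The first inequality fails for every odd $n\ge3$, and the second for every $n\ge 3$. Moreover, $\liminf_{n\to\infty}\max_S|b_{2n+1}|>1$, so the Littlewood–Paley conjecture is false even asymptotically.

## § 1. Introduction

We denote by $S$ the class of functions $f(z)=z+\sum_{n\ge2}a_nz^n$ that are holomorphic and univalent in $\mathbb D=\{|z|<1\}$, and by $K(z)=z/(1-z)^2$ the Koebe function. Many coefficient inequalities were first obtained for real $a_n$, where they reduce to the positivity of a trigonometric polynomial. Some remain true on the whole class. The best known are Bieberbach's inequality, proved by L. de Branges [2], and Zalcman's inequality, for which a proof has just been given by T. Zhang [16]. This paper concerns two others.

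If the coefficients of $f\in S$ are real, then $a_n^2\le 1+a_3+\dots+a_{2n-1}$ (see [7]). C. H. FitzGerald asked whether
$$|a_n|^2\le 1+|a_3|+\dots+|a_{2n-1}|\tag{1}$$
for all $f\in S$ and all $n$. The problem is recorded in the collection of W. K. Hayman and E. F. Lingham [10, Chapter 6]. Like Zalcman's inequality, (1) would imply the Bieberbach conjecture, since it gives $C^2\le C$ for the finite number $C=\sup_n|a_n|/n$. For $n=2$ it follows from $|a_2^2-a_3|\le1$. D. Bshouty showed that each $f\in S$ satisfies (1) for $n>N(f)$ (see [10]).

The closest earlier result is due to Y. J. Leung [11] (see also [6]). His work on the Bombieri numbers gives $\liminf_{f\to K}(3-\operatorname{Re}a_3)/(5-\operatorname{Re}a_5)<1/5$. Hence (1) fails for $n=3$ if moduli are replaced by real parts. This does not decide (1), because $|a_5|-\operatorname{Re}a_5$ is in general of the same order as the violation.

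We will show that (1) is false for every odd $n\ge3$. A single function, arbitrarily close to $K$, violates it for all such $n$ up to any given bound, so Bshouty's $N(f)$ is unbounded. This answers FitzGerald's question. We do not decide whether (1) holds for an individual even $n\ge4$.

The second problem concerns the odd univalent functions $\sqrt{f(z^2)}=\sum_{n\ge0}b_{2n+1}z^{2n+1}$, $f\in S$. J. Dieudonné [3] proved in 1931 that
$$|b_{2n-1}|+|b_{2n+1}|\le2\tag{2}$$
if the coefficients are real. In 1936 M. S. Robertson [14] pointed out that the complex case was open for $n\ge2$, and he proved it for $n=2$.

Littlewood and Paley had conjectured that $|b_{2n+1}|\le1$. This was refuted by Fekete and Szegő for $n=2$, and by A. C. Schaeffer and D. C. Spencer [15] for every $n\ge2$, with real coefficients. However, (2) and Goluzin's theorem on successive coefficients [4, Chapter 3] give $|b_{2n+1}|\le1+o(1)$ uniformly in the real case. So real examples cannot refute the asymptotic form of the conjecture. W. K. Hayman and J. A. Hummel [9] studied the asymptotic problem for the powers $(f/z)^\lambda$, and showed that $K$ is not asymptotically extremal for a range of $\lambda$ below $1/2$. Odd functions correspond to $\lambda=1/2$. We have found neither this case nor the remaining cases of (2) settled in the literature. We will prove that (2) fails for every $n\ge3$, and that $\max_S|b_{2n+1}|\ge1+\delta$ for a fixed $\delta>0$ and all large $n$.

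Our starting point is the idea of D. Prokhorov and A. Vasil'ev [13]. They view Löwner's equation as a control system and test the constant control to second order, in the directions that make the coefficients non-real. Second variations at $K$ go back to P. Duren and M. Schiffer [5] and E. Bombieri [1]; see also [8, 11, 12]. In [13] the Hamiltonian is assumed to have a unique nondegenerate maximum. Each of our problems violates this assumption, and we turn the degeneracy into a source of counterexamples. Zeros of the first variation were already exploited, for real perturbations, in [15].

## § 2. Preliminary statements

The coefficient of $z^j$ in a series $\varphi$ is written $\varphi_j$ or $[\varphi]_j$. Let $u$ be a continuous real function on $[0,\infty)$. The solution $w=w(z,t)$ of Löwner's equation
$$\frac{dw}{dt}=-w\,\frac{e^{iu}+w}{e^{iu}-w},\qquad w(z,0)=z,\tag{3}$$
is univalent in $z\in\mathbb D$, and $f=\lim_{t\to\infty}e^tw$ belongs to $S$ [4, § 3.4]. The control $u\equiv\pi$ gives $f=K$ and $w=W$, where $K(W(z,t))=e^{-t}K(z)$. Put
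$$X=\frac{w}{e^{iu}-w}=\sum_{j\ge1}\bigl(A_j(t)+iB_j(t)\bigr)z^j$$
with real $A_j,B_j$, so that (3) reads $\dot w=-w(1+2X)$. We also put
$$\Gamma(z,\zeta)=\log\frac{1/f(z)-1/f(\zeta)}{1/K(z)-1/K(\zeta)}=\sum_{j,k\ge1}\Gamma_{jk}z^j\zeta^k .$$
The first lemma is a form of the classical Löwner representation of the Grunsky coefficients.

**Lemma 1.** *For $j,k\ge1$,*
$$2\int_0^\infty(A_j+iB_j)(A_k-iB_k)\,dt=\frac{\delta_{jk}}k,\qquad \Gamma_{jk}=4\int_0^\infty B_jB_k\,dt-4i\int_0^\infty A_jB_k\,dt.\tag{4}$$

*Proof.* Let the subscripts 1 and 2 denote values at $z$ and $\zeta$. Equation (3) gives
$$\frac d{dt}\log(1-w_1\bar w_2)=2X_1\bar X_2,\qquad \frac d{dt}\log\Bigl[e^{-t}\Bigl(\frac1{w_1}-\frac1{w_2}\Bigr)\Bigr]=-2X_1X_2 .$$
Integrating the first equality, we get $-\log(1-z\bar\zeta)=2\int_0^\infty X_1\bar X_2\,dt$, which is the first formula in (4). Since $1/K(z)-1/K(\zeta)=(1/z-1/\zeta)(1-z\zeta)$, the second equality gives
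$$\Gamma_{jk}=\frac{\delta_{jk}}k-2\int_0^\infty(A_j+iB_j)(A_k+iB_k)\,dt .$$
It remains to substitute the first formula for $\delta_{jk}/k$. ∎

From now on $\eta(z)=\sum_{j\ge1}\eta_jz^j$ is a series with real coefficients and radius of convergence greater than 1, and $\eta_0=0$. With $P_j$ the Legendre polynomials, we associate with $\eta$ the bounded continuous function
$$v(t)=-\frac12\sum_{j\ge0}(2j+1)(\eta_{j+1}-\eta_j)\,P_j(1-2e^{-t}).\tag{5}$$
For real $\varepsilon$, let $f_\varepsilon\in S$ be generated by the control $u=\pi+\varepsilon v$.

**Lemma 2.** *As $\varepsilon\to0$, locally uniformly in $\mathbb D$,*
$$\log\frac{f_\varepsilon}K=i\varepsilon\eta+\varepsilon^2\rho+O(\varepsilon^3),\tag{6}$$
*where $\rho$ has real coefficients, $\rho(0)=0$, and*
$$\rho_1=-\frac14\sum_{j\ge0}(2j+1)(\eta_{j+1}-\eta_j)^2.\tag{7}$$

*Proof.* Fix $r<r'<1$. For all small complex $\varepsilon$ we have $|e^{iu}|\ge r'$. The fraction in (3) then has real part at least $(r'-r)/(r'+r)$ when $|w|\le r$. So for $|z|\le r$ the solution is holomorphic in $(z,\varepsilon)$ and decays exponentially in $t$. Hence $e^tw=z\exp(-2\int_0^tX)$ is bounded, and $w$ and $X$ are uniformly $O(e^{-t})$. By Cauchy's estimates, their Taylor expansions in $\varepsilon$ may be integrated term by term over $0\le t<\infty$.

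Replacing a real $\varepsilon$ by $-\varepsilon$ conjugates all coefficients. Thus the terms of even order in $\varepsilon$ are real, and those of odd order are purely imaginary.

By (3),
$$\log\frac{f_\varepsilon}{K}=\int_0^\infty\frac d{dt}\log\bigl(e^tK(w)\bigr)\,dt=\int_0^\infty\Bigl(1-\frac{1+w}{1-w}\cdot\frac{e^{i\varepsilon v}-w}{e^{i\varepsilon v}+w}\Bigr)dt .$$
At $\varepsilon=0$ the integrand vanishes identically in $w$, and its $\varepsilon$-derivative is $-2ivW/(1-W^2)$. With $s=e^{-t}$,
$$\frac W{1-W^2}=\frac{sK(z)}{\sqrt{1+4sK(z)}}=\frac{sz}{1-z}\sum_{j\ge0}P_j(1-2s)z^j .$$
Orthogonality of the $P_j$ gives $-2\int_0^1vP_j(1-2s)\,ds=\eta_{j+1}-\eta_j$. Therefore the linear term is $i\varepsilon\eta$.

Finally, $a_2=2\int_0^\infty e^{-t}e^{-i\varepsilon v}dt$, so $\rho_1=-\int_0^1v^2ds$. This is (7). ∎

## § 3. Second variation at the Koebe function

We will express $\rho$ through $\eta$. For a power series $\varphi$ put
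$$T\varphi(z,\zeta)=-\frac{\varphi(z)-\varphi(\zeta)}{1/K(z)-1/K(\zeta)}=\frac{z\zeta}{1-z\zeta}\cdot\frac{\varphi(z)-\varphi(\zeta)}{z-\zeta}.$$
The coefficient of $z^m\zeta^k$ in this series is
$$(T\varphi)_{mk}=\sum_{l=0}^{\min(m,k)-1}\varphi_{m+k-1-2l}.\tag{8}$$
Let $\psi=\eta/K$ and $\chi=(\rho+\eta^2/2)/K$. By (6), $1/f_\varepsilon=1/K-i\varepsilon\psi-\varepsilon^2\chi+O(\varepsilon^3)$, and hence
$$e^\Gamma=1+i\varepsilon T\psi+\varepsilon^2T\chi+O(\varepsilon^3).$$
So, coefficientwise, $\Gamma=i\varepsilon Y+\varepsilon^2R+O(\varepsilon^3)$, where the real symmetric series $Y$ and $R$ satisfy
$$Y=T\psi,\qquad R-\tfrac12Y^2=T\chi .\tag{9}$$

**Lemma 3.** *We have $R_{jk}=\frac12\sum_{m\ge1}mY_{mj}Y_{mk}$.*

*Proof.* As in the proof of Lemma 2, write $A_j=A_j^0+O(\varepsilon^2e^{-t})$ and $B_j=\varepsilon B_j^1+O(\varepsilon^3e^{-t})$. By (4),
$$Y_{mk}=-4\int_0^\infty A_m^0B_k^1\,dt,\qquad R_{jk}=4\int_0^\infty B_j^1B_k^1\,dt,$$
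and the functions $\sqrt{2m}\,A_m^0$ are orthonormal in $L^2(0,\infty)$.

For $\varepsilon=0$ we have $X=\frac12\bigl((1+4sK)^{-1/2}-1\bigr)$. Thus $A_m^0$ is a polynomial in $s=e^{-t}$ of exact degree $m$ without constant term. These polynomials span $s\,\mathbb R[s]$, which is dense in $L^2((0,1),ds/s)$. The system is therefore complete, and the assertion is Parseval's identity. ∎

**Lemma 4.** *We have $\rho_k=\frac12\sum_{m\ge1}m\,\eta_mY_{mk}$ for $k\ge1$.*

*Proof.* Denote the right-hand side by $\tilde\rho_k$, and put $\tilde\rho=\sum\tilde\rho_kz^k$. The coefficients of $\psi$ decay geometrically, so (8) gives $|Y_{mk}|\le Cq^{|m-k|}$ with some $q<1$. Hence the coefficient of each power of $z$ in $Y$, $Y^2$ and $R$ is a series in $\zeta$ that converges absolutely for $|\zeta|\le1$. The coefficient of $z$ in $T\chi$ is $\chi(\zeta)-\chi(0)$. By (9), the series of $\chi$ also converges absolutely for $|\zeta|\le 1$.

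We may therefore put $\zeta=1$ in (9), coefficientwise in $z$, using
$$T\varphi(z,1)=-K(z)\bigl(\varphi(z)-\varphi(1)\bigr).$$
Since $\psi(1)=0$, we get $Y(z,1)=-\eta(z)$. Lemma 3 then gives $R(z,1)=-\tilde\rho(z)$. The second equality in (9) becomes
$$-\tilde\rho-\tfrac12\eta^2=-\rho-\tfrac12\eta^2+\chi(1)K .$$
So $\rho-\tilde\rho=\chi(1)K$, and it suffices to compare the first coefficients. We have $Y_{m1}=\psi_m=\eta_{m+1}-2\eta_m+\eta_{m-1}$, and summation by parts shows that $\tilde\rho_1$ equals the right-hand side of (7). ∎

We call a linear functional $\ell(\varphi)=\sum_{k\ge0}\mu_k\varphi_k$ *admissible* if the $\mu_k$ are real and $\limsup|\mu_k|^{1/k}<1$. Such a functional is continuous under locally uniform convergence in $\mathbb D$. Let $U_j$ be the Chebyshev polynomials of the second kind, and put
$$K_y(z)=\frac z{1-2yz+z^2}=\sum_{k\ge1}U_{k-1}(y)z^k,\qquad h(y)=\ell(K_y),$$
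$$H(\theta)=(2-2\cos\theta)\,h(\cos\theta)=\sum_{j\in\mathbb Z}H_je^{ij\theta}.$$
The function $h$ is analytic near $[-1,1]$. The numbers $H_j=H_{-j}$ are real and decay geometrically.

Extend $\eta_j$ to negative indices by $\eta_{-j}=-\eta_j$. The sequence $\Delta_p=\eta_{p+1}-2\eta_p+\eta_{p-1}$ is then odd in $p$, and $\Delta_p=\psi_p$ for $p\ge1$. By (8),
$$Y_{mk}=\sum_{l=0}^{k-1}\Delta_{m+k-1-2l},$$
because the terms with $l\ge m$, if there are any, cancel. So $m\mapsto Y_{mk}$ is the convolution of $(\eta_j)$ with the Fourier coefficients of $(2\cos\theta-2)U_{k-1}(\cos\theta)$. Multiplying by $\mu_k$, summing over $k$ and using Lemma 4, we arrive at the following formula.

**Theorem 5.** *For every admissible $\ell$,*
$$\ell(\rho)=-\frac12\sum_{m\ge1}m\,\eta_m\sum_{j\in\mathbb Z}H_j\,\eta_{m-j}.\tag{10}$$

*Remark.* For the problem $\operatorname{Re}\ell(\log f/K)\to\max$, the Hamiltonian along the Koebe trajectory at $t=0$ equals $-2(1+\cos u)h(\cos u)$, up to an additive constant. Suppose $h\ge0$. A zero of $h$ in $(-1,1)$ gives a second maximum besides $u=\pi$, and a zero at $-1$ makes the maximum at $u=\pi$ degenerate. These are the two situations excluded in [13].

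## § 4. Degenerate Hamiltonians

At a double zero of $h$, the sign of (10) can be determined explicitly.

**Theorem 6.** *Let $\ell$ be admissible, and let $h(y_0)=h'(y_0)=0$ for some $y_0\in[-1,1)$. Take $\eta(z)=K_{y_0}(rz)$ with $0<r<1$. Then, as $r\to1$, we have $\ell(\eta)\to0$, $\ell(\eta^2)\to0$, and*
$$\ell(\rho)\to\begin{cases}\frac1{16}(1-y_0)\,h''(y_0),&-1<y_0<1,\\[3pt] \frac5{32}\,h''(-1),&y_0=-1.\end{cases}$$

*Proof.* Since $\partial K_y/\partial y=2K_y^2$, the first two limits are $h(y_0)$ and $h'(y_0)/2$.

Put $r=e^{-\tau}$ and $y_0=\cos\theta_0$ with $0<\theta_0\le\pi$. Then $\eta_j=e^{-\tau|j|}\sin j\theta_0/\sin\theta_0$ for all $j\in\mathbb Z$, the quotient being $(-1)^{j-1}j$ if $\theta_0=\pi$. Let $\tilde\eta_j$ be the same expression with $e^{-\tau j}$ in place of $e^{-\tau|j|}$. The two sequences agree for $j\ge0$, and $|\eta_j-\tilde\eta_j|\le2\tau j^2e^{\tau|j|}$ for $j<0$. Replacing $\eta_{m-j}$ by $\tilde\eta_{m-j}$ in (10) therefore changes the result by at most
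$$\tau\sum_{m\ge1}m^2\sum_{j>m}|H_j|(j-m)^2e^{\tau(j-m)}=O(\tau).$$

Suppose first that $\theta_0<\pi$, and put $\theta=\theta_0+i\tau$. Then
$$\sum_jH_j\tilde\eta_{m-j}=\frac{\operatorname{Im}\bigl(H(\theta)e^{im\theta}\bigr)}{\sin\theta_0},\qquad H(\theta)=-(1-y_0)h''(y_0)\,\tau^2\sin^2\theta_0+O(\tau^3).$$
Consequently
$$\ell(\rho)=\tfrac12(1-y_0)h''(y_0)\,\tau^2\sum_{m\ge1}me^{-2\tau m}\sin^2m\theta_0+O(\tau).$$
The sum $\sum me^{-2\tau m}\cos2m\theta_0$ stays bounded as $\tau\to0$. So the last series is asymptotic to $1/(8\tau^2)$, which gives the first case.

If $\theta_0=\pi$, then $\tilde\eta_j=\frac{\partial}{\partial\tau}e^{ij(\pi+i\tau)}$ and $H(\pi+i\tau)=\frac12h''(-1)\tau^4+O(\tau^6)$. Hence
$$\sum_jH_j\tilde\eta_{m-j}=\frac\partial{\partial\tau}\Bigl(H(\pi+i\tau)(-1)^me^{-\tau m}\Bigr)=(-1)^me^{-\tau m}\Bigl(\tfrac12h''(-1)(4\tau^3-m\tau^4)+O(\tau^5+m\tau^6)\Bigr),$$
and
$$\ell(\rho)=\tfrac14h''(-1)\sum_{m\ge1}(4\tau^3m^2-\tau^4m^3)e^{-2\tau m}+O(\tau).$$
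The series tends to $1-\frac38=\frac58$, which gives the second case. ∎

## § 5. FitzGerald's inequality

Put $\Lambda_n(f)=\sum_{k=1}^n|a_{2k-1}|-|a_n|^2$, so that (1) reads $\Lambda_n\ge0$. By (6), the coefficients of $f_\varepsilon$ satisfy
$$a_j=j+i\varepsilon[K\eta]_j+\varepsilon^2\bigl[K(\rho-\tfrac12\eta^2)\bigr]_j+O(\varepsilon^3),$$
$$|a_j|=j+\varepsilon^2\Bigl(\bigl[K(\rho-\tfrac12\eta^2)\bigr]_j+\frac{[K\eta]_j^2}{2j}\Bigr)+O(\varepsilon^3).$$
We introduce the admissible functional
$$\ell(\varphi)=\sum_{k=1}^n[K\varphi]_{2k-1}-2n[K\varphi]_n .$$
Then $\Lambda_n(f_\varepsilon)=Q_n\varepsilon^2+O(\varepsilon^3)$, where
$$Q_n=\ell(\rho)-\frac12\ell(\eta^2)+\sum_{k=1}^n\frac{[K\eta]_{2k-1}^2}{2(2k-1)}-[K\eta]_n^2 .\tag{11}$$
The identities $(2-2y)KK_y=K-K_y$ and $\sum_{k=1}^nU_{2k-2}=U_{n-1}^2$ give
$$(2-2y)\,h(y)=-\bigl(n-U_{n-1}(y)\bigr)^2 .\tag{12}$$

Let $n\ge3$ be odd. Then $U_{n-1}(-1)=n$ and $U_{n-1}'(-1)=-2\binom{n+1}3$. So $h$ has a double zero at $-1$, with $h''(-1)=-2\binom{n+1}3^2$.

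We take $\eta(z)=K_{-1}(rz)=rz/(1+rz)^2$. As $r\to1$, the product $K\eta$ tends to $z^2/(1-z^2)^2$, which is an *even* function. Hence the last two terms of (11) tend to zero. Theorem 6 applies to the first two terms, and we obtain
$$\lim_{r\to1}Q_n=-\frac5{16}\binom{n+1}3^2<0 .$$
The family $f_\varepsilon$ does not depend on $n$. Given finitely many odd $n\geq 3$, we first fix $r$ so that all the corresponding $Q_n$ are negative, and then take $\varepsilon\ne0$ small. This proves our main result.

**Theorem 7.** *Let $N\ge3$. Every neighborhood of $K$ in $S$ contains a function such that*
$$|a_n|^2>1+|a_3|+\dots+|a_{2n-1}|\qquad\text{for all odd } n,\quad 3\le n\le N .$$

For $n=3$ the calculation can be carried out exactly. Here $H(\theta)=-6+8\cos2\theta-2\cos4\theta$ and $\eta_j=(-1)^{j-1}jr^{|j|}$. With $q=r^2$, formula (10) becomes
$$2\ell(\rho)=\sum_{m\ge1}\bigl(6m^3-4q\,m(m+2)(2m+2)+q^2m(m+4)(2m+4)\bigr)q^m+4q-20q^2,$$
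where the last two terms come from negative indices. The series telescopes to $6q$, so $\ell(\rho)=5r^2-10r^4$. Further,
$$\ell(\eta^2)=-2r^2-8r^3+10r^4,\qquad [K\eta]_3=2r(1-r),\qquad [K\eta]_5=2r(1-r)(2-r+2r^2).$$
Therefore
$$Q_3=r^2\Bigl(6+4r-15r^2+(1-r)^2\bigl(\tfrac25(2-r+2r^2)^2-\tfrac{10}3\bigr)\Bigr).$$
For $r=4/5$ this equals $-0.27835\ldots$. Summing (5) with the generating function of the Legendre polynomials, we find that the control
$$u(t)=\pi+\varepsilon\,\frac{180\,(81-83e^{-t})}{(81-80e^{-t})^{5/2}}$$
produces a function with $|a_3|^2>1+|a_3|+|a_5|$ for every small $\varepsilon\neq0$.

*Remark.* For even $n$, the right-hand side of (12) has no zeros on $[-1,1)$, so Theorem 6 does not apply.

## § 6. Coefficients of odd univalent functions

The coefficients of $\sqrt{f(z^2)}$ are given by
$$\sum_{n\ge0}b_{2n+1}z^n=\frac1{1-z}\sqrt{\frac{f(z)}{K(z)}}.\tag{13}$$
If $\ell$ is admissible and $\ell(1)=1$, then (6) yields
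$$\bigl|\ell\bigl(\sqrt{f_\varepsilon/K}\bigr)\bigr|^2=1+\varepsilon^2\Bigl(\ell(\rho)-\tfrac14\ell(\eta^2)+\tfrac14\ell(\eta)^2\Bigr)+O(\varepsilon^3).$$
Together with Theorem 6, this gives the next statement.

**Lemma 8.** *Let $\ell$ be admissible with $\ell(1)=1$. Suppose that $h(y_0)=h'(y_0)=0$ and $h''(y_0)>0$ for some $y_0\in(-1,1)$. Then $|\ell(\sqrt{f/K})|>1$ for some $f\in S$.*

We apply it first to $\ell(\varphi)=\frac12\bigl[\frac{1+z}{1-z}\varphi\bigr]_n$. By (13), $2\ell(\sqrt{f/K})=b_{2n-1}+b_{2n+1}$. For $y=\cos\theta$ we have
$$(2-2y)\,\frac{1+z}{1-z}\,K_y=\frac{1+z}{1-z}-\frac{1-z^2}{1-2yz+z^2}=2\sum_{k\ge1}(1-\cos k\theta)z^k,$$
so $H(\theta)=1-\cos n\theta$. For $n\ge3$ the point $y_0=\cos(2\pi/n)$ lies in $(-1,1)$ and satisfies the assumptions of Lemma 8. For $n=1$, inequality (2) is $|a_2|\le2$, and for $n=2$ it is Robertson's theorem [14]. Robertson's problem is thus solved for every $n$.

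**Theorem 9.** *Inequality (2) holds for all odd univalent functions if and only if $n\le2$. For each $n\ge3$ there is such a function with $|b_{2n-1}+b_{2n+1}|>2$.*

To treat all large $n$ at once, we use a single limiting functional, in the spirit of Hayman's reduction of large coefficients to a problem in a half-plane (cf. [9]).

**Theorem 10.** *There are $\delta>0$ and $n_0$ such that $\max_{f\in S}|b_{2n+1}|\ge1+\delta$ for all $n\ge n_0$.*

*Proof.* A function $\varphi$ holomorphic in $\mathbb D$ has an expansion $\varphi=\sum_{j\ge0}\beta_jK^j$ near the origin. The inverse $K^{-1}$ maps $\{|\xi|<1/4\}$ into $\mathbb D$, so Schwarz's lemma and Cauchy's estimate give
$$|\beta_j|\le8^j\max_{|z|\le1/2}|\varphi(z)|.\tag{14}$$
Hence the functional
$$\ell(\varphi)=\sum_{j\ge0}\beta_j\frac{(2\pi)^{2j}}{(2j)!}$$
is admissible, and $\ell(1)=1$. From $K_y=K/(1+(2-2y)K)$ we obtain
$$(2-2y)\,h(y)=1-\cos\bigl(2\pi\sqrt{2-2y}\,\bigr).$$
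Thus $h(1/2)=h'(1/2)=0$ and $h''(1/2)=4\pi^2$. By Lemma 8, we can fix $f\in S$ such that $\varphi=\sqrt{f/K}$ satisfies $|\ell(\varphi)|>1$.

For $n\ge7$, define $t_n>0$ by $e^{-t_n}=(2\pi/n)^2$, and put
$$g_n(z)=e^{t_n}f\bigl(W(z,t_n)\bigr).$$
Then $g_n\in S$. Since $K(W)=e^{-t_n}K$, near the origin we have
$$\sqrt{g_n/K}=\varphi(W)=\sum_{j\ge0}\beta_j(2\pi/n)^{2j}K^j .$$
By (13),
$$b_{2n+1}(g_n)=\sum_{j=0}^n\beta_j\Bigl(\frac{2\pi}n\Bigr)^{2j}\binom{n+j}{2j}.$$
The factor multiplying $\beta_j$ tends to $(2\pi)^{2j}/(2j)!$ as $n\to\infty$, and it never exceeds $(4\pi)^{2j}/(2j)!$. By (14) and dominated convergence, $b_{2n+1}(g_n)\to\ell(\varphi)$. Any positive $\delta<|\ell(\varphi)|-1$ has the required property. ∎

*Remark.* The same functions $g_n$ serve for other powers. Let $\lambda>0$, write $(f/K)^\lambda=\sum_j\beta_j(\lambda)K^j$, and let $(x)_j$ be the rising factorial. Then
$$\frac{[(g_n/z)^\lambda]_n}{[(K/z)^\lambda]_n}=\sum_{j=0}^n\beta_j(\lambda)\Bigl(\frac{2\pi}n\Bigr)^{2j}\frac{n!\,(n+2\lambda)_j}{(n-j)!\,(2\lambda)_{2j}}\longrightarrow\sum_{j\ge0}\beta_j(\lambda)\frac{(2\pi)^{2j}}{(2\lambda)_{2j}} .$$
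The limit is continuous in $\lambda$ and equals $\ell(\varphi)$ at $\lambda=1/2$. Hence $K$ is not asymptotically extremal in the problem of [9] for any $\lambda$ in some open interval containing $1/2$.
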